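\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathbf{E}}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\edge}[2]{\langle #1,#2\rangle}
\let\geq\geqslant
\let\leq\leqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}

\title{On the Convexity of Transitive Tournament Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coregliano and Razborov proved that the random tournament asymptotically minimizes the density of the transitive tournament~$\Tr_k$, and that for~$k\geq 4$ all minimizing sequences are quasi-random. We derive both statements from one identity: once these densities are normalized by their random values, their second difference in~$k$ is the average of a square. The proof is elementary and self-contained. In particular, it does not appeal to the Chung--Graham characterizations of quasi-randomness.
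\end{abstract}

Counting copies of a small pattern is one of the simplest ways to compare a large combinatorial object with a random one. Two questions arise for every pattern. Does the random object contain asymptotically the fewest copies? And if it does, must every object with so few copies look random in all other respects, that is, be \emph{quasi-random} in the sense of Chung, Graham and Wilson~\cite{CGW}?

\bigskip

For tournaments, both questions have been answered. Let~$p(H,T)$ be the probability that a uniformly chosen set of~$h=|V(H)|$ vertices of~$T$ induces a copy of~$H$. We consider sequences~$\{T_n\}$ of tournaments whose orders tend to infinity, and call such a sequence \emph{quasi-random}~\cite{CG} if
\begin{equation}\label{eq:qr}
 \lim_{n\to\infty}p(H,T_n)=\frac{h!}{|\Aut(H)|\cdot 2^{\binom h2}}
 \qquad\text{for every tournament }H.
\end{equation}
The main theorem of Coregliano and Razborov~\cite{CR} says that the transitive tournament~$\Tr_k$ always satisfies
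\begin{equation}\label{eq:main}
 \liminf_{n\to\infty}p(\Tr_k,T_n)\geq\frac{k!}{2^{\binom k2}},
\end{equation}
and that for any fixed~$k\geq4$, the density converges to this bound exactly when the sequence is quasi-random. Only one non-transitive tournament forces quasi-randomness in this way~\cite{CPS,BLSS,HKK}.

The bound~\eqref{eq:main} on its own has a short and much older proof by induction, see~\cite[Exercise~10.44(b)]{Lov} and also~\cite{Moon}. For the full theorem, the simplest proof known to us is that of Buci\'c, Long, Shapira and Sudakov~\cite[\S2]{BLSS}, which follows the same route as~\cite{CR} without flag algebras. Both proofs treat~$k=3$ first, and then induct from~$k-2$ to~$k$ inside the common out-neighborhood of an arc. They apply Jensen's inequality to the sizes of these neighborhoods, and examine its equality case to show that the sizes are concentrated. Finally, they quote the theorem of Chung and Graham~\cite[property~$P_4$]{CG} that this concentration implies quasi-randomness. The case~$k=4$ can also be found in the work of Griffiths~\cite{Gri}, as explained in~\cite{CR}.

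\medskip

Our proof stays inside one finite tournament and compares three consecutive values of~$k$. If~$\rho_k$ denotes the density of~$\Tr_k$ relative to its random value, then
\[
 \rho_{k+2}-2\rho_{k+1}+\rho_k=\text{the average of a square}.
\]
A convex sequence that starts with~$1,1$ never decreases. This proves~\eqref{eq:main}, and it also reduces the equality case for every~$k\geq4$ to~$k=4$. The two squares that make up~$\rho_4-1$ then show that the rows of the signed adjacency matrix are nearly orthogonal, and the counts~\eqref{eq:qr} follow by Cauchy--Schwarz. Thus we need no induction over subtournaments, no equality case of Jensen's inequality, and no outside result on quasi-randomness.

We have not found this identity in the literature, but its ingredients are familiar. For~$k=1$ it is the classical count of transitive triples by out-degrees~\cite{KB}, and relating three consecutive counts is in the spirit of the Moon--Moser inequality for cliques~\cite{MM}. The observation that an arc between two interchangeable vertices contributes exactly a factor of~$1/2$ is well known, see e.g.~\cite{ZZ}. Signed adjacency matrices are a standard tool in this subject~\cite{CG,KS}, and Lemma~\ref{lem:count} is a form of the ``sameness'' criterion of~\cite{CGW,CG}, for which we include the usual short proof.

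Section~\ref{sec:signs} expresses quasi-randomness in terms of signs. Section~\ref{sec:transitive} proves the identity and the main result (Theorem~\ref{thm:main}). Section~\ref{sec:flags}, which is not needed for that proof, obtains the ``flag concentration'' characterizations of~\cite{CG,CR} from a single further calculation (Theorem~\ref{thm:flags}).

\section{Quasi-Randomness in Terms of Signs}\label{sec:signs}

For vertices~$u,v$ of a tournament~$T$, let~$a(u,v)$ be~$1$ if~$u$ beats~$v$, be~$-1$ if~$v$ beats~$u$, and be~$0$ if~$u=v$. The letters~$x,y,z,x_1,x_2,\ldots$ denote independent uniformly random vertices of~$T$. The symbol~$\E$ averages over all of them, and~$\E_y$ averages over~$y$ only. Since~$a$ is antisymmetric, exchanging~$y$ and~$z$ shows that
\begin{equation}\label{eq:swap}
 \E\bigl[(1+a(y,z))f(y,z)\bigr]=\E\bigl[f(y,z)\bigr]
 \qquad\text{for every symmetric function }f.
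\end{equation}

For a tournament~$H$ on~$\{1,\ldots,h\}$, define its \emph{relative density} by
\[
 \rho(H,T)\df\E\prod_{\edge ij\in E(H)}\bigl(1+a(x_i,x_j)\bigr).
\]
With probability~$1-O_h(1/|V(T)|)$ the vertices~$x_1,\ldots,x_h$ are distinct. In that case the product is~$2^{\binom h2}$ if~$i\mapsto x_i$ is an embedding of~$H$, and~$0$ otherwise. Hence
\begin{equation}\label{eq:translate}
 \rho(H,T)=\frac{|\Aut(H)|\cdot2^{\binom h2}}{h!}\,p(H,T)+O_h\Bigl(\frac1{|V(T)|}\Bigr),
\end{equation}
and~$\{T_n\}$ is quasi-random if and only if~$\rho(H,T_n)\to1$ for every~$H$.

We will use the averages and the inner products of the rows of~$a$:
\[
 d(u)\df\E_y\,a(u,y),\qquad c(u,v)\df\E_y\,a(u,y)a(v,y).
\]
We abbreviate~$\E[d(x)^2]$ to~$\E d^2$ and~$\E[c(x,y)^2]$ to~$\E c^2$.

\begin{lemma}\label{lem:count}
For all tournaments~$H$ and~$T$, with~$h=|V(H)|$, we have
\[
 |\rho(H,T)-1|\leq2^{\binom h2}(\E c^2)^{1/4}.
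\]
\end{lemma}

\begin{proof}
Multiplying out, $\rho(H,T)-1$ is the sum of the terms~$\E\prod_{\edge ij\in F}a(x_i,x_j)$ over all non-empty~$F\subseteq E(H)$. Given~$F$, choose a vertex that lies on~$r\geq1$ of its arcs. Average over the variable of this vertex first, and bound the factors not involving it by~$1$. After renaming variables, the absolute value of the term is at most~$\E\bigl|\E_y\prod_{i\leq r}a(y,x_i)\bigr|$. By Cauchy--Schwarz, the square of this quantity is at most
\[
 \E\prod_{i\leq r}a(y,x_i)a(z,x_i)=\E\bigl[c(y,z)^r\bigr]\leq\E|c(y,z)|\leq(\E c^2)^{1/2}.
 \qedhere
\]
\end{proof}

\section{Convexity and the Minimum Density}\label{sec:transitive}

We now prove the theorem of Coregliano and Razborov.\footnote{In~\cite{CR} it is stated for homomorphisms~$\phi\in\Hom^+(\mathcal A^0,\mathbb R)$. These are exactly the pointwise limits~$\phi=\lim_n p(\cdot,T_n)$ of convergent sequences~\cite[Theorem~3.3]{Raz}, so that formulation follows by applying ours to a sequence converging to~$\phi$.}

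\begin{theorem}\label{thm:main}
Let~$k\geq0$ and let~$\{T_n\}$ be a sequence of tournaments whose orders tend to infinity. Then
\[
 \liminf_{n\to\infty}p(\Tr_k,T_n)\geq\frac{k!}{2^{\binom k2}}.
\]
If~$k\geq4$, then~$p(\Tr_k,T_n)$ converges to this bound if and only if~$\{T_n\}$ is quasi-random.
\end{theorem}

\begin{proof}
Fix a tournament~$T$ and write~$\rho_k=\rho(\Tr_k,T)$, so that~$\rho_0=\rho_1=\rho_2=1$. Put
\[
 P_k=\prod_{1\leq i<j\leq k}\bigl(1+a(x_i,x_j)\bigr),\qquad
 D_k=\E_y\prod_{i\leq k}\bigl(1+a(x_i,y)\bigr).
\]
Appending one vertex~$y$, or two vertices~$y,z$, to the list~$x_1,\ldots,x_k$ gives
\[
 \rho_k=\E[P_k],\qquad \rho_{k+1}=\E[P_kD_k],\qquad \rho_{k+2}=\E[P_kD_k^2].
\]
In the last equality, the factor~$1+a(y,z)$ has been dropped by~\eqref{eq:swap}, because the rest of the product is symmetric in~$y$ and~$z$. As~$P_k\geq0$, we obtain
\begin{equation}\label{eq:key}
 \rho_{k+2}-2\rho_{k+1}+\rho_k=\E\bigl[P_k(D_k-1)^2\bigr]\geq0.
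\end{equation}
So the differences~$\rho_{k+1}-\rho_k$ start at~$0$ and never decrease, whence
\[
 1=\rho_0=\rho_1=\rho_2\leq\rho_3\leq\rho_4\leq\cdots.
\]
By~\eqref{eq:translate}, this proves the inequality.

\medskip

For the second statement, note that~$D_1-1=d(x_1)$ and~$D_2-1=d(x_1)+d(x_2)+c(x_1,x_2)$. The latter is symmetric, so~\eqref{eq:swap} removes the factor~$P_2$ from~\eqref{eq:key}. Adding the case~$k=2$ of~\eqref{eq:key} to twice the case~$k=1$, we get
\[
 \rho_4-1=\E\Bigl[\bigl(d(x)+d(y)+c(x,y)\bigr)^2+d(x)^2+d(y)^2\Bigr]\geq\frac13\,\E c^2,
\]
where we used~$\alpha^2+\beta^2+\gamma^2\geq(\alpha-\beta-\gamma)^2/3$. Since~$\rho_4\leq\rho_k$ for~$k\geq4$, Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:stability}
 |\rho(H,T)-1|\leq2^{\binom h2}\bigl(3(\rho_k-1)\bigr)^{1/4}
\end{equation}
for every tournament~$H$ on~$h$ vertices. Thus~$\rho(\Tr_k,T_n)\to1$ implies~$\rho(H,T_n)\to1$ for all~$H$, which is quasi-randomness. The converse is the case~$H=\Tr_k$ of~\eqref{eq:qr}.
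\end{proof}

\begin{remark*}
The identity~\eqref{eq:key} and the bound~\eqref{eq:stability} hold in every finite tournament, with no error term. The identity also explains the restriction~$k\geq4$: it gives~$\rho_3-1=\E d^2$, so the density of~$\Tr_3$ depends only on the out-degrees.
\end{remark*}

\section{Characterizations by Flags over an Arc}\label{sec:flags}

An arc~$\edge uv$ splits the remaining vertices~$w$ into four classes according to the signs~$\varepsilon=a(u,w)$ and~$\delta=a(v,w)$. Let~$F_{\varepsilon\delta}(u,v)$ be the proportion of these vertices that lie in the class~$(\varepsilon,\delta)$. In the notation of~\cite{CR}, the functions~$F_{++}$, $F_{--}$, $F_{+-}$ and~$F_{-+}$ correspond to the flags~$O^A$, $I^A$, $\Tr_3^A$ and~$\vec C_3^A$.

The next theorem is due to Chung and Graham~\cite{CG} for the first two flags, and to Coregliano and Razborov~\cite{CR}, by two different arguments, for the other two. We treat all four together by showing that they have asymptotically the same mean square deviation from~$1/4$.

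\begin{theorem}\label{thm:flags}
Fix~$\varepsilon,\delta\in\{-1,1\}$. A sequence~$\{T_n\}$ with~$|V(T_n)|=n$ is quasi-random if and only if
\begin{equation}\label{eq:conc}
 \sum_{\edge uv\in E(T_n)}\bigl|F_{\varepsilon\delta}(u,v)-1/4\bigr|=o(n^2).
\end{equation}
\end{theorem}

\begin{proof}
Up to an error of~$O(1/n)$, the quantity~$4F_{\varepsilon\delta}(u,v)-1$ equals
\[
 G(u,v)\df\E_y\bigl(1+\varepsilon a(u,y)\bigr)\bigl(1+\delta a(v,y)\bigr)-1
 =\varepsilon d(u)+\delta d(v)+\varepsilon\delta\,c(u,v).
\]
Since~$|G|\leq3$, condition~\eqref{eq:conc} is equivalent to~$V\to0$, where
\[
 V\df\E\bigl[(1+a(x,y))\,G(x,y)^2\bigr].
\]

We expand the square. By~\eqref{eq:swap}, the symmetric part~$d(x)^2+d(y)^2+c(x,y)^2+2\varepsilon\delta\,d(x)d(y)$ contributes~$2\E d^2+\E c^2$, because~$\E[d(x)]=0$. The remaining terms vanish, as antisymmetry gives
\begin{align*}
 \E\bigl[d(x)c(x,y)\bigr]&=-\E\bigl[d(x)a(x,z)d(z)\bigr]=0,\\
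 \E\bigl[a(x,y)d(x)c(x,y)\bigr]&=\E\bigl[d(x)a(x,y)a(x,z)a(y,z)\bigr]=0
\end{align*}
(exchange~$x,z$ in the first line and~$y,z$ in the second), and likewise with~$d(y)$ in place of~$d(x)$. So~$V$ does not depend on~$\varepsilon,\delta$. For~$\varepsilon=\delta=1$ it is the average appearing in~\eqref{eq:key} with~$k=2$, and therefore
\[
 V=2\E d^2+\E c^2=\rho_4-2\rho_3+1.
\]
If~$V\to0$, then~$\E c^2\to0$, and the sequence is quasi-random by Lemma~\ref{lem:count}. If the sequence is quasi-random, then~$\rho_3,\rho_4\to1$, and so~$V\to0$.
\end{proof}

\end{document}
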